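\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qd}{{[1]}}
\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral criteria for $\delta'$-interactions]{Criteria for self-adjointness, semiboundedness and discreteness of Schr\"odinger operators with $\delta'$-interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

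\begin{abstract}
We study Schr\"odinger operators with a potential $q$ and a $\delta'$-interaction whose strength is an arbitrary signed singular measure. We determine exactly for which $q$ the self-adjointness criterion of Eckhardt, Kostenko, Malamud and Teschl is valid, and we remove all support conditions from their Glazman--Povzner--Wienholtz theorem. We also estimate the number of negative eigenvalues from both sides for every locally integrable $q$. This yields a semiboundedness criterion with optimal constants for $q=0$, and a necessary and sufficient condition of Molchanov type for discreteness of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the operator $\rH=\rH_{\nu,q}$ generated in $L^2(a,b)$ by
\be\label{eq:tau}
\tau=-\frac{d}{dx}\frac{d}{dP(x)}+q(x),\qquad P(x)=x+\nu(x).
\ee
Here $q\in L^1_{\loc}(a,b)$ is real, and $d\nu$ is a locally finite real measure which is singular with respect to the Lebesgue measure. If $d\nu=\sum_k\beta_k\delta_{x_k}$ is \emph{discrete}, that is, the points $x_k$ do not accumulate in $(a,b)$, one obtains the $\delta'$-point interactions of \cite{aghh}, \cite{gh}. Interactions on compact null sets were considered in \cite{an}, \cite{bn}. The general model \eqref{eq:tau} is due to Eckhardt, Kostenko, Malamud and Teschl \cite{ekmt}.

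Let us recall what is known. For $q$ bounded near the endpoints, an endpoint is in the limit-circle case precisely when $1$ and $P$ are square integrable near it \cite[Theorem 3.3]{ekmt}; for point interactions on $\R$ see \cite{bsw}. Semiboundedness implies self-adjointness under certain conditions on the support of $d\nu$ \cite[Theorem 4.1]{ekmt}. For $q=0$, the negative spectral subspace has dimension equal to the number of points in the support of the negative part of $d\nu$ \cite[Theorem 5.1]{ekmt}. The last result does not locate the negative spectrum, and so it does not decide whether $\rH$ is semibounded. For point interactions, Kostenko and Malamud related this question to Jacobi matrices \cite{km10} and found a sufficient condition which is also necessary when all strengths are negative \cite{km14}. For discreteness of the spectrum of semibounded operators, both \cite{km14} and \cite[Section 8]{ekmt} leave a gap between the necessary and the sufficient conditions. When $q=0$, discreteness was later characterized by Eckhardt and Kostenko \cite{ek}, without assuming semiboundedness.

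In Section \ref{sec:sa} we find the optimal form of \cite[Theorem 3.3]{ekmt}, at both finite and infinite endpoints (Theorem \ref{th:sa}). For instance, $\tau$ is in the limit-point case at $+\infty$ for \emph{every} $\nu$ \emph{if and only if}, for some $c$,
\[
\int^\infty\Big(x\int_c^x(1+q^2)\,dt\Big)^{-1/2}dx=\infty .
\]
Thus $q=O(\log x)$ is allowed, whereas for $q=(\log x)^{1+\varepsilon}$ or $q=x^2$ suitable point interactions destroy self-adjointness. Section \ref{sec:lsb} contains the Glazman--Povzner--Wienholtz theorem for all $\nu$.

In Section \ref{sec:neg} we bound the number of negative eigenvalues from above and below by explicit local quantities, for all $\nu$ and $q$ on $\R$ (Theorem \ref{th:count}). The two bounds differ by absolute factors in the count and in the coupling constants. For $q=0$, each negative atom $x$ of $d\nu$ carries an explicit number $\Lambda_x$, and
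\[
\sup_x\Lambda_x\le-\inf\sigma(\rH_{\nu,0})\le 8\sup_x\Lambda_x .
\]
Both constants are best possible. Finally, Theorem \ref{th:disc} closes the gap in the discreteness problem. Its only hypothesis is that semiboundedness survives a small relative decrease of the potential, and an example shows that this hypothesis cannot be omitted.

\section{Preliminaries}\label{sec:pre}

Functions of locally bounded variation are taken left-continuous. We write $f\in AC_{\loc}(dP)$ if $df=f^\qd dP$ for some $f^\qd\in L^1_{\loc}(|dP|)$. If, in addition, $f^\qd$ is locally absolutely continuous, then $\tau f=-(f^\qd)'+qf$. The maximal operator $\rH$ acts as $\tau$ on all such $f$ with $f,\tau f\in L^2(a,b)$, and $\rH^0$ is its restriction to functions with compact support.

We use the following facts from \cite{et}; see also \cite[Section 3]{ekmt}. The operator $\rH^0$ is symmetric and $(\rH^0)^*=\rH$. If all solutions of $\tau u=\lambda u$ are square integrable near an endpoint for one $\lambda$, then this holds for all $\lambda$. The endpoint is then in the limit-circle (l.c.) case, and otherwise in the limit-point (l.p.) case. Both deficiency indices of $\rH^0$ equal the number of l.c.\ endpoints. In particular, adding a bounded function to $q$ does not change the type of an endpoint.

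Put $g=f^\qd$ and $z=f-Pg$, in analogy with the regularization in \cite{ss}. By the product rule, $\tau f=\phi$ holds if and only if $z$ and $g$ are locally absolutely continuous with $g'=qf-\phi$ and $z'=-Pg'$. In particular, $\tau u=0$ becomes
\be\label{eq:sys}
\begin{pmatrix}z\\ g\end{pmatrix}'=qA(P)\begin{pmatrix}z\\ g\end{pmatrix},\qquad
A(P)=\begin{pmatrix}-P&-P^2\\ 1&P\end{pmatrix},\qquad u=z+Pg.
\ee
Since $A(P)$ has trace zero, the Wronskian $u_1g_2-u_2g_1=z_1g_2-z_2g_1$ is constant.

System \eqref{eq:sys} makes sense for every real, measurable, locally bounded function $P$ on $[c,b)$, where $c\in(a,b)$. We call such a function l.c.\ if $u\in L^2(c,b)$ for all solutions. Throughout, $1/\infty=0$ and $1/0=\infty$.

\section{Self-adjointness}\label{sec:sa}

We treat the right endpoint; the left one follows by reflection.

\begin{theorem}\label{th:sa}
For real $q\in L^1_{\loc}(a,b)$ the following are equivalent.
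\begin{itemize}
\item[(i)] For every singular measure $d\nu$, the expression $\tau$ is l.c.\ at $b$ if and only if $1$ and $P$ are square integrable near $b$.
\item[(ii)] The same holds for every discrete measure $d\nu$.
\item[(iii)] There is $c\in(a,b)$ such that, if $b=\infty$,
\be\label{eq:inf}
\int_{c+1}^\infty\Big((x-c)\int_c^x(1+q^2)\,dt\Big)^{-1/2}dx=\infty,
\ee
and, if $b<\infty$,
\be\label{eq:fin}
\sqrt{b-x}\,q\in L^\infty(c,b),\qquad \int_c^b\Big((b-x)\int_x^b(1+q^2)\,dt\Big)^{-1/2}dx=\infty .
\ee
\end{itemize}
\end{theorem}

Adding $1$ to $q$ where $q\ge0$ and $-1$ elsewhere affects none of these statements. So we assume in the proof that $|q|\ge1$, and we may replace $1+q^2$ by $q^2$. Set
\begin{align*}
\ell(x)&=x-c,& Q(x)&=\int_c^xq^2\,dt,&&\text{if } b=\infty,\\
\ell(x)&=b-x,& Q(x)&=\int_x^bq^2\,dt,&&\text{if } b<\infty.
\end{align*}
By a \emph{profile} on $[c',b)$ we mean a pair of real functions $(r,w)$ such that
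\[
0<r\in AC_{\loc}[c',b),\qquad r'=qw,\qquad w,\ 1/r\in L^2(c',b).
\]
We need three lemmas.

\begin{lemma}\label{lem:hardy}
Let $Q$ be finite on $[c,b)$. Then $(\ell Q)^{-1/2}$ is integrable near $b$ if and only if there is a profile on some $[c',b)$, with $r(b-)=0$ in the case $b<\infty$. Moreover, $w$ can then be chosen locally bounded.
\end{lemma}

\begin{proof}
Let $\sigma=1$ if $b=\infty$ and $\sigma=-1$ otherwise. For $k\ge k_0$, with $k_0$ large, define $x_k\uparrow b$ by $Q(x_k)=4^{\sigma k}$. Put $I_k=[x_k,x_{k+1})$, $d_k=|I_k|$ and $N_k=\|q\|_{L^2(I_k)}$, so that $N_k$ is a constant multiple of $2^{\sigma k}$. We show that both properties are equivalent to
\be\label{eq:sum}
\sum_k\sqrt{d_k}/N_k<\infty .
\ee

The integral of $(\ell Q)^{-1/2}$ over $I_k$ is comparable to $e_k/N_k$, where
\[
e_k=\big|\ell(x_{k+1})^{1/2}-\ell(x_k)^{1/2}\big|\le\sqrt{d_k}.
\]
On the other hand, $\sqrt{d_k}\le\ell(x_{k_0})^{1/2}+\sum_{j\le k}e_j$ if $\sigma=1$, and $\sqrt{d_k}\le\sum_{j\ge k}e_j$ if $\sigma=-1$. Summing geometric series, we see that integrability is equivalent to \eqref{eq:sum}.

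Given a profile as in the statement, put $\omega_k=\|w\|_{L^2(I_k)}$ and $R_k=\sup_{I_k}r$. Then $R_k\le r(x_{k_0})+\sum_{j\le k}N_j\omega_j$ if $\sigma=1$, and $R_k\le\sum_{j\ge k}N_j\omega_j$ if $\sigma=-1$. Hence $(R_k/N_k)$ is square summable by Young's inequality. So is $\sqrt{d_k}/R_k\le\|1/r\|_{L^2(I_k)}$, and \eqref{eq:sum} follows.

Conversely, assume \eqref{eq:sum} and put $\omega_k^2=\sqrt{d_{k+\sigma}}/N_{k+\sigma}$ for $k>k_0$. Choose $w_0$, bounded on each $I_k$, with
\[
qw_0\ge0,\qquad \|w_0\|_{L^2(I_k)}\le\omega_k,\qquad \int_{I_k}qw_0\ge N_k\omega_k/2 .
\]
Let $c'=x_{k_0+1}$ and $w=\sigma w_0$. Put $r=1+\int_{c'}^xqw_0$ if $\sigma=1$, and $r=\int_x^bqw_0$ if $\sigma=-1$. Then $r\ge N_k\omega_k/2$ on $I_{k+\sigma}\cap[c',b)$. As $N_{k+\sigma}=2N_k$, the integral of $r^{-2}$ over this set is at most $16\omega_k^2$. Thus $(r,w)$ is the required profile.
\end{proof}

\begin{lemma}\label{lem:build}
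Let $(r,w)$ be a profile on $[c,b)$ with $w$ locally bounded. Then
\be\label{eq:P0}
P_0(x)=\frac{w(x)}{r(x)}+\int_c^xq\Big(\frac{w^2}{r^2}-\frac1{r^4}\Big)dt
\ee
is l.c., and $g/r$ is bounded for every solution of the corresponding system.
\end{lemma}

\begin{proof}
Put $g=r\exp(i\int_c^xq/r^2)$, $\zeta=w/r+i/r^2$ and $u=\zeta g$. Then $g'=qu$. The function $\zeta-P_0$ is locally absolutely continuous with derivative $-q\zeta^2$. Hence $z=(\zeta-P_0)g$ satisfies $z'=-P_0qu$, so $(z,g)$ solves \eqref{eq:sys} for $P_0$. Its real and imaginary parts are independent because $\operatorname{Im}(z\bar g)=1$. Finally, $|g|=r$ and $|u|^2=w^2+r^{-2}$.
\end{proof}

\begin{lemma}\label{lem:approx}
For every real, measurable, locally bounded $P_0$ on $[c,b)$ there is a function $P=x+\nu$ with $d\nu$ discrete such that $P-P_0\in L^2(c,b)$, and $P$ is l.c.\ if and only if $P_0$ is.
\end{lemma}

\begin{proof}
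Let $\Phi_0$ be the fundamental matrix of \eqref{eq:sys} for $P_0$ with $\Phi_0(c)=I$. Since $\det\Phi_0=1$, we have $\|\Phi_0^{-1}\|=\|\Phi_0\|\ge1$. On each compact interval, $P_0-x$ is an a.e.\ limit of uniformly bounded step functions. Divide $[c,b)$ into a sequence of such intervals and use dominated convergence on each. This gives a step function $\nu$, with locally finitely many jumps, such that $P=x+\nu$ satisfies
\[
\int_c^b\Big(|q|\,\|A(P)-A(P_0)\|+|P-P_0|^2\Big)\|\Phi_0\|^2dx<\infty .
\]
Write the fundamental matrix for $P$ as $\Phi=\Phi_0B$ with $B(c)=I$. Then $B'=q\Phi_0^{-1}(A(P)-A(P_0))\Phi_0B$ and $\det B=1$. By Gronwall's lemma $B$ is bounded, and hence so is $B^{-1}$. In the identity
\[
(1,P)\Phi=(1,P_0)\Phi_0B+(0,P-P_0)\Phi_0B
\]
the last term is in $L^2(c,b)$. So $(1,P)\Phi\in L^2$ if and only if $(1,P_0)\Phi_0\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sa}]
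Clearly (i) implies (ii). By Lemma \ref{lem:approx}, (ii) implies
\begin{itemize}
\item[(ii$'$)] for every $c$, a locally bounded $P_0$ on $[c,b)$ is l.c.\ if and only if $1,P_0\in L^2(c,b)$.
\end{itemize}
It remains to prove (iii)$\Rightarrow$(i) and (ii$'$)$\Rightarrow$(iii).

Observe first that an l.c.\ expression produces a profile. Take real solutions with Wronskian $1$ and put $U=(u_1,u_2)$, $G=(g_1,g_2)$. Then $|U||G|\ge1$ and $G'=qU$, so
\be\label{eq:prof}
r=|G|,\qquad w=U\cdot G/|G|
\ee
is a profile.

\emph{The case $b=\infty$.} If \eqref{eq:inf} holds, then $Q$ is finite and Lemma \ref{lem:hardy} excludes profiles. So $\tau$ is l.p.\ for every $\nu$, which is (i).

Suppose that \eqref{eq:inf} fails for all $c$. If $q\in L^2_{\loc}[c,\infty)$ for some $c$, then Lemma \ref{lem:hardy} gives a profile with locally bounded $w$. Otherwise there are $x_k\uparrow\infty$ such that $q\notin L^2(I_k)$ for $I_k=[x_k,x_{k+1})$, $k\ge1$. We can then choose $w$, bounded on each $I_k$, with $qw\ge0$, $\|w\|_{L^2(I_k)}\le2^{-k}$ and $\int_{I_k}qw\ge2^k|I_{k+1}|^{1/2}$. With $r=1+\int_{x_1}^xqw$ this is again a profile. In both cases Lemma \ref{lem:build} shows that (ii$'$) fails.

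\emph{The case $b<\infty$.} If $|q|\sqrt{b-x}\le K$ on $(c,b)$, then Minkowski's inequality gives
\be\label{eq:mink}
\Big\|\int_c^{\,\cdot}q\phi\,dt\Big\|_{L^2(c,x)}\le K\|\phi\|_{L^1(c,x)},\qquad c<x\le b .
\ee
We claim that if, in addition, $q\in L^2(c,b)$, then
\begin{itemize}
\item[($*$)] every locally bounded $P\in L^2(c,b)$ is l.c., and $g(x)\not\to0$ as $x\to b$ for some solution.
\end{itemize}
Increase $c$ so that $(K+\|q\|)\|P\|\le1/3$, the norms being those of $L^2(c,b)$. For a solution put $N(x)=\|u\|_{L^2(c,x)}$. Then $|g(x)-g(c)|\le\|q\|N(x)$. Applying \eqref{eq:mink} to $z'=-qPu$, we get
\[
N(x)\le|z(c)|\sqrt{b-c}+|g(c)|\,\|P\|+\tfrac13N(x).
\]
Hence $u\in L^2(c,b)$. If $z(c)=0$ and $g(c)=1$, then $|g-1|\le\frac32\|q\|\|P\|\le\frac12$. This proves ($*$).

Now assume \eqref{eq:fin}, which forces $q\in L^2(c,b)$. In view of ($*$), we only have to show that $P\in L^2$ near $b$ if $\tau$ is l.c. Since $G'=qU$ is integrable, $G(b-)$ exists. It is nonzero by \eqref{eq:prof} and Lemma \ref{lem:hardy}. So, after increasing $c$, some solution has $|g|$ bounded below on $[c,b)$. By \eqref{eq:sys} we have $(z/g)'=-qu^2/g^2$, whence
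\[
P=\frac ug+\int_c^xq\frac{u^2}{g^2}\,dt+\mathrm{const}.
\]
This is in $L^2(c,b)$ by \eqref{eq:mink}, and (i) follows.

Conversely, assume (ii$'$). We derive \eqref{eq:fin} in three steps.

\emph{Step 1: $\sqrt{b-x}\,q$ is bounded near $b$.} Suppose not. Then there are disjoint intervals $(b-2\delta_n,b-\delta_n)\subset(c,b)$ with $\delta_n\to0$, containing sets $E_n$ of positive measure on which $q$ is bounded and $|q|\sqrt{\delta_n}\ge4^n$. We may assume that $q$ has one sign on $\bigcup_nE_n$. Put
\[
v=\sum_n(2^n|E_n|)^{-1/2}\chi_{E_n}\in L^2(c,b).
\]
Shrinking the sets $E_n$, we arrange that $qv\in L^1(c,b)$. Let $r=\exp\int_c^xqv$. Both $(r,vr)$ and $(2r,2vr)$ are profiles. By Lemma \ref{lem:build} and (ii$'$), the functions
\[
v+\int_c^xqv^2-j^{-4}\int_c^xqr^{-4},\qquad j=1,2,
\]
belong to $L^2(c,b)$, and therefore so does $\int_c^xqv^2$. But the modulus of this function is at least $2^n/\sqrt{\delta_n}$ on $(b-\delta_n,b)$ for every $n$, a contradiction.

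\emph{Step 2: $q\in L^2(c,b)$}, where $c$ is now chosen according to Step 1. Put
\[
g=1+\int_c^xq^2,\qquad v=q/g,\qquad P_0=v+\int_c^xqv^2,\qquad z=-g\int_c^xqv^2 .
\]
Then $\|v\|\le1$, so $P_0\in L^2(c,b)$ by \eqref{eq:mink}. Moreover, $(z,g)$ solves \eqref{eq:sys} for $P_0$, with $u=q$. By (ii$'$), $q\in L^2(c,b)$.

\emph{Step 3: the integral in \eqref{eq:fin} diverges.} Otherwise Lemmas \ref{lem:hardy} and \ref{lem:build} give an l.c.\ function $P_0$ such that $g(b-)=0$ for all solutions. By (ii$'$) it is square integrable, which contradicts ($*$).
\end{proof}

\begin{corollary}
Let $(a,b)=\R$. Then $\rH_{\nu,q}$ is self-adjoint for every singular (equivalently, every discrete) measure $d\nu$ if and only if each of $q(x)$ and $q(-x)$ satisfies \eqref{eq:inf} for some $c$.
\end{corollary}

\begin{remark}
Potentials bounded near $b$ satisfy (iii), so Theorem \ref{th:sa} contains \cite[Theorem 3.3]{ekmt}. The potentials $\pm(\log x)^\gamma$ at $b=\infty$ and $\pm|\log(b-x)|^\gamma$ at $b<\infty$ satisfy (iii) exactly when $\gamma\le1$. The use of the Wronskian to obtain l.p.\ tests which do not involve the leading coefficient is classical, for instance for $q\in L^2$; see \cite[\S23]{nai}. For tests with a sign-changing leading coefficient we refer to \cite{ekr}.
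\end{remark}

\section{Lower semiboundedness}\label{sec:lsb}

\subsection{The quadratic form}
Let $W$ consist of all compactly supported $f\in AC_{\loc}(dP)$ with $f^\qd\in L^2(|dP|)$. As in \cite{ekmt}, put
\[
\gt_q[f]=\int|f^\qd|^2dP+\int q|f|^2dx,\qquad f\in W .
\]
Integration by parts gives $\gt_q[f]=(\rH^0f,f)$ for $f\in\dom{\rH^0}\subset W$.

\begin{lemma}\label{lem:core}
Let $f\in W$ be supported in $(c,d)$, where $a<c<d<b$. Then there are $f_n\in\dom{\rH^0}$, supported in $[c,d]$, such that $f_n^\qd\to f^\qd$ in $L^2(|dP|)$. In particular, $f_n\to f$ uniformly.
\end{lemma}

\begin{proof}
We use twice that a dense subspace of a Banach space has dense intersection with every closed subspace of finite codimension. First, $f^\qd$ is a limit in $L^2(|dP|)$ of functions $g\in C_c^\infty(c,d)$ with $\int g\,dP=0$. So we may assume that $f^\qd$ is such a function. Then $\tau f\in L^1(c,d)$, and by the Lagrange identity $\int u\,\tau f\,dx=0$ for all solutions of $\tau u=0$. Next, approximate $\tau f$ in $L^1(c,d)$ by bounded functions $\phi_n$ with the same orthogonality property, extended by zero. By variation of constants, the solution of $\tau f_n=\phi_n$ which vanishes to the left of $c$ also vanishes to the right of $d$, and $f_n^\qd\to f^\qd$ uniformly.
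\end{proof}

\subsection{The Glazman--Povzner--Wienholtz theorem}

\begin{theorem}\label{th:gpw}
Let $b=\infty$ and let $d\nu$ be any singular measure. If $\rH^0$ is bounded below on the functions supported in some half-line $(c,\infty)$, then $\tau$ is l.p.\ at $\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:core}, after adding a constant to $q$ we have $\gt_q[f]\ge\|f\|^2$ for all $f\in W$ supported in $(c,\infty)$. Fix $d>c$ and a real solution $u\ne0$ of $\tau u=0$ with $u(d+)=0$. For $n>d$ let $\eta(x)=\min\{1,(n+1-x)_+\}$ and $f=\eta u\chi_{(d,\infty)}$.

Since $d\nu$ is singular, there is an indicator function $\chi$ with $\chi\,dP=dx$. Therefore $f\in W$, with $f^\qd=\eta u^\qd+\chi\eta'u$ on $(d,\infty)$, and
\[
\int_d^nu^2dx\le\gt_q[f]=\int_{(d,\infty)}d\big(\eta^2uu^\qd\big)+\int(\eta')^2u^2dx=\int_n^{n+1}u^2dx .
\]
Letting $n\to\infty$ shows that $u\notin L^2(d,\infty)$.
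\end{proof}

\begin{remark}
This is the classical cut-off argument, as used in \cite[Theorem 4.1]{ekmt} and \cite{km14}; see \cite{gmm} for other singular coefficients. In \cite{ekmt} the cut-off has to preserve the operator domain, which leads to conditions on the support of $d\nu$. Lemma \ref{lem:core} makes this unnecessary.
\end{remark}

From now on $(a,b)=\R$. Let $\kappa(q)$ be the supremum of the dimensions of subspaces of $W$ on which $\gt_q$ is negative definite. For a self-adjoint operator $T$, let $\kappa_-(T)$ be the rank of $\chi_{(-\infty,0)}(T)$.

\begin{corollary}\label{cor:kappa}
Every self-adjoint extension $T$ of $\rH^0$ satisfies $\kappa_-(T)=\kappa(q)$. If $\kappa(q)<\infty$, then $\rH$ is self-adjoint and lower semibounded.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:core}, applied to a basis, $\kappa(q)$ can be computed on $\dom{\rH^0}$. Hence $\kappa_-(T)\ge\kappa(q)$. Let $\kappa(q)<\infty$. Functions with disjoint supports are $\gt_q$-orthogonal, so $\gt_q\ge0$ on the functions supported outside some compact set. By Theorem \ref{th:gpw}, $T=\rH$ and $\dom{\rH^0}$ is a core. Approximating in the graph norm a basis of any finite-dimensional subspace of $\operatorname{ran}\chi_{(-M,0)}(\rH)$, $M>0$, we obtain $\kappa_-(\rH)\le\kappa(q)$.
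\end{proof}

\section{Negative spectrum}\label{sec:neg}

Let $d\nu=d\nu_+-d\nu_-$, with $d\nu_\pm\ge0$, be the Jordan decomposition. We first extend \cite[Corollary 5.6]{ekmt} to all potentials.

\begin{lemma}\label{lem:atoms}
If $d\nu_-$ is not discrete, then $\kappa(q)=\infty$ for every $q$. In particular, $\rH^0$ is not lower semibounded.
\end{lemma}

\begin{proof}
The space $L^2(K;d\nu_-)$ is infinite-dimensional for some compact interval $K$. For $h$ in this space with $\int h\,d\nu_-=0$, put $f(x)=\int_{K\cap(-\infty,x)}h\,d\nu_-$. Since $d\nu_-\perp dx+d\nu_+$, we have $f\in W$ and $\gt_q[f]=-\|h\|^2+\int_Kq|f|^2dx$. The map $h\mapsto f\in L^2(K;|q|dx)$ is Hilbert--Schmidt, so this form is negative definite on a subspace of finite codimension.
\end{proof}

We may therefore assume that $d\nu_-=\sum_{x\in X}\beta_x\delta_x$, where $\beta_x>0$ and $X$ has no finite accumulation points. The measure $d\nu_+$ remains arbitrary.

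For $x\in X$, let $J_x^-$ and $J_x^+$ be the components of $\R\setminus X$ adjacent to $x$ on the left and on the right. For $p=(p_-,p_+)\in[0,\infty)^2$ put $|p|=p_-+p_+$ and
\be\label{eq:tent}
\varphi_{x,p}(y)=\begin{cases}\big(p_\pm-|P(y)-P(x\pm)|\big)_+,& y\in J_x^\pm,\\ 0,&\text{otherwise.}\end{cases}
\ee
For a compact interval $I$, possibly a single point, put $\mu(I)=dP(I)$ if $I\cap X=\emptyset$, and $\mu(I)=\infty$ otherwise.

\begin{definition}
A point $x\in X$ is \emph{$q$-binding} if
\[
\beta_x-|p|+\int q\,\varphi_{x,p}^2\,dy<0\quad\text{for some }p.
\]
Let $n(q)$ be the number of such points. For $q_1,q_2\ge0$, an interval $[y_0,y_3]$ is \emph{$(q_1,q_2)$-binding} if there are $y_0\le y_1<y_2\le y_3$ with
\be\label{eq:bind}
\frac1{\mu([y_0,y_1])}+\frac1{\mu([y_2,y_3])}+\int_{y_0}^{y_3}q_1\,dy<\int_{y_1}^{y_2}q_2\,dy .
\ee
Let $m(q_1,q_2)$ be the supremum of the numbers of pairwise disjoint such intervals.
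\end{definition}

The main result of this section reads as follows.

\begin{theorem}\label{th:count}
For all nonnegative $q_1,q_2\in L^1_{\loc}(\R)$,
\begin{align}
\kappa(q_1-q_2)&\ge\max\big\{m(q_1,q_2),\ \tfrac12n(q_1-q_2)\big\},\label{eq:low}\\
\kappa(q_1-q_2)&\le2\,m\big(\tfrac1{10}q_1,13q_2\big)+n\big(\tfrac1{10}q_1-13q_2\big).\label{eq:up}
\end{align}
Moreover, if $q\ge0$, then
\be\label{eq:pos}
\tfrac12n(q)\le\kappa(q)\le n(q/8).
\ee
\end{theorem}

For the proof we use $P$ as a coordinate. On a component $J$ of $\R\setminus X$ the function $P$ is strictly increasing. Let $\hat J$ be the closed convex hull of $P(J)$, and let $\hat\R$ be the disjoint union of these intervals. Define the continuous nondecreasing map $\pi:\hat J\to\overline J$ by $\pi(s)=y$ for $s\in[P(y),P(y+)]$. It maps endpoints of $\hat J$ into $X$ and carries the Lebesgue measure to $dP|_J$. For $f\in W$, the formula
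\[
\hat f(s)=f(y)+f^\qd(y)(s-P(y)),\qquad y=\pi(s)\in J,
\]
defines a compactly supported function in $H^1(\hat\R)=\bigoplus_JH^1(\hat J)$. It satisfies $\hat f\circ P=f$ on $\R\setminus X$ and $\hat f'=f^\qd\circ\pi$. Thus
\be\label{eq:lift}
\gt_0[f]=\int_{\hat\R}|\hat f'|^2ds-\sum_{x\in X}\beta_xg_x^2,\qquad g_x:=\frac{|f(x+)-f(x-)|}{\beta_x}.
\ee

The next lemma is the key step. It shows that all cancellation between the two terms in \eqref{eq:lift} is captured by the functions \eqref{eq:tent}.

\begin{lemma}\label{lem:dec}
For every $f\in W$ there are $p^x\in[0,\infty)^2$, $x\in X$, and a real $h\in H^1(\hat\R)$ with $|h|\le|\hat f|$ such that
\be\label{eq:dec}
\gt_0[f]\ge\int_{\hat\R}(h')^2ds+\sum_{x\in X}g_x^2\big(\beta_x-|p^x|\big),
\ee
and the function $S=\big(\sum_xg_x^2\varphi_{x,p^x}^2\big)^{1/2}$ satisfies
\be\label{eq:S}
S^2\le8|f|^2,\qquad |f|\le|h\circ P|+S\qquad\text{on }\R\setminus X.
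\ee
\end{lemma}

\begin{proof}
Let $F=|\hat f|$. If $g_x=0$, put $p^x=0$ and $\psi_x=0$. For each of the finitely many other points $x$, parametrize $\hat J_x^\pm$ by the distance $t$ from its endpoint over $x$, and write $F_\pm(t)$ for $F$ in this parameter. Let $t_\pm$ be a minimum point of $g_xt+2F_\pm(t)$, and define $p^x_\pm$ by
\[
g_xp^x_\pm=g_xt_\pm+2F_\pm(t_\pm).
\]
Then $t_\pm\le p_\pm^x$, and minimality gives
\be\label{eq:2F}
\psi_x:=g_x(t_\pm-t)_+\le g_x(p^x_\pm-t)_+\le2F_\pm(t)\qquad\text{on }\hat J_x^\pm .
\ee
Set $\psi_x=0$ elsewhere. Each $J$ is adjacent to at most two points of $X$, so \eqref{eq:2F} yields $S^2\le8|f|^2$.

By the choice of $t_\pm$, the part $t<t_\pm$ of $\hat J_x^\pm$ contains no minimum point of $F|_{\hat J_x^\pm}$. Hence the sets $\{\psi_x>0\}$ are pairwise disjoint. For $\psi=\sum_x\psi_x$ we thus have $0\le\psi\le2F$ and $\psi\circ P\le S$. So $h=F-\psi$ satisfies $|h|\le F$ and the second inequality in \eqref{eq:S}. Finally,
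\begin{align*}
\int(h')^2-\int(F')^2&=\sum_{x,\pm}\int_0^{t_\pm}\big(g_x^2+2g_xF_\pm'\big)dt\\
&=\sum_x\Big(g_x^2|p^x|-2g_x\big(|f(x-)|+|f(x+)|\big)\Big)\le\sum_xg_x^2\big(|p^x|-2\beta_x\big).
\end{align*}
Together with $|F'|\le|\hat f'|$ and \eqref{eq:lift}, this proves \eqref{eq:dec}.
\end{proof}

The remainder $h$ is handled by Maz'ya's truncation method \cite[Section 2.3]{maz}.

\begin{lemma}\label{lem:trunc}
Let $Y\subset\R$ meet every $(q_1,q_2)$-binding interval. If $h\in H^1(\hat\R)$ is real, has compact support and vanishes on $\pi^{-1}(Y)$, then
\[
\int q_2(h\circ P)^2dy\le16\int q_1(h\circ P)^2dy+12\int_{\hat\R}(h')^2ds .
\]
\end{lemma}

\begin{proof}
We may assume that $h\ge0$. Put $\Omega_j=\{h>2^j\}$ for $j\in\Z$. Let $I\subset\hat J$ be a component of $\Omega_{j-1}$ which meets $\Omega_j$. Let $[s_0,s_3]$ be its closure, let $[s_1,s_2]$ be the closed convex hull of $I\cap\Omega_j$, and put $y_i=\pi(s_i)$.

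If $s_0$ is an endpoint of $\hat J$, then $\mu([y_0,y_1])=\infty$. Otherwise $h(s_0)=2^{j-1}$, $h(s_1)=2^j$ and $\mu([y_0,y_1])\ge s_1-s_0$. In both cases
\[
\frac1{\mu([y_0,y_1])}\le4^{1-j}\int_{s_0}^{s_1}(h')^2ds,
\]
and likewise for $[y_2,y_3]$. Since $h>0$ on $[s_0,s_3]$, the interval $[y_0,y_3]$ misses $Y$, so it is not binding. Therefore
\[
\int_{y_1}^{y_2}q_2\,dy\le\int_{y_0}^{y_3}q_1\,dy+4^{1-j}\int_{I\setminus\Omega_j}(h')^2ds;
\]
this is trivial if $y_1=y_2$. Summing over $I$, we get
\[
\int_{\{h\circ P>2^j\}}q_2\,dy\le\int_{\{h\circ P>2^{j-1}\}}q_1\,dy+4^{1-j}\int_{\Omega_{j-1}\setminus\Omega_j}(h')^2ds .
\]
Multiply by $3\cdot4^j$, sum over $j$, and use that $t^2\le3\sum_{2^j<t}4^j\le4t^2$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
\emph{Lower bounds.} Suppose that \eqref{eq:bind} holds. We construct $f\in W$, supported in $[y_0,y_3]$, with $0\le f\le1$ and $f=1$ on $(y_1,y_2)$. If $[y_0,y_1]$ contains a point of $X$, let $f$ jump from $0$ to $1$ there; this contributes a negative amount to $\gt_0[f]$. Otherwise let $f^\qd=1/\mu([y_0,y_1])$ on $[y_0,y_1]$; this contributes $1/\mu([y_0,y_1])$. Let $f$ descend on $[y_2,y_3]$ in the same way. Then $\gt_{q_1-q_2}[f]<0$. Disjoint intervals give orthogonal functions, so $\kappa(q_1-q_2)\ge m(q_1,q_2)$.

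Next let $q$ be arbitrary. Among any $N$ points which are $q$-binding we can select at least $N/2$, no two of which are neighbours in $X$. For each selected $x$ take a corresponding $p=p^x$, and let $f_x=\pm\varphi_{x,p}$ on $J_x^\pm$ and $f_x=0$ on the other components. On $J_x^\pm$ we have $|f_x^\qd|\le1$, and the variation of $f_x$ is at most $p_\pm$. So $\int_{J_x^\pm}|f_x^\qd|^2dP\le p_\pm$. The jump of $f_x$ at $x$ equals $|p|$. Dropping the nonpositive contributions of the unselected points of $X$, we obtain
\[
\gt_q\Big[\sum_xc_xf_x\Big]\le\sum_x|c_x|^2\Big(|p^x|-\frac{|p^x|^2}{\beta_x}+\int q\,\varphi_{x,p^x}^2\,dy\Big).
\]
Since $s-s^2/\beta\le\beta-s$, all brackets are negative. Thus $\kappa(q)\ge n(q)/2$.

\emph{Upper bounds.} Let $q\ge0$ and $n(q/8)<\infty$. If $f\in W$ is continuous at every $q/8$-binding point, then $g_x=0$ at these points, and Lemma \ref{lem:dec} gives
\[
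\gt_0[f]\ge-\frac18\int qS^2dy\ge-\int q|f|^2dy .
\]
Such $f$ form a subspace of codimension at most $n(q/8)$, which proves \eqref{eq:pos}.

For \eqref{eq:up} put $w=q_1/10$ and $v=13q_2$, and assume that $m=m(w,v)$ and $n=n(w-v)$ are finite. By Gallai's classical argument, some set $Y$ of at most $m$ points meets all $(w,v)$-binding intervals. Indeed, if $m>0$, the infimum $y$ of their right endpoints is finite. The intervals which miss $y$ lie to its right, at most $m-1$ of them are pairwise disjoint, and one continues by induction.

Let $f\in W$ be continuous at the $(w-v)$-binding points and satisfy $f(y\pm)=0$ for $y\in Y$. These are at most $2m+n$ linear conditions. Then $\hat f$, and hence $h$, vanishes on $\pi^{-1}(Y)$. Lemmas \ref{lem:dec} and \ref{lem:trunc} give
\begin{align*}
\gt_0[f]&\ge\int v\Big(\frac{(h\circ P)^2}{12}+S^2\Big)dy-\int w\Big(\frac43(h\circ P)^2+S^2\Big)dy\\
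&\ge\frac1{13}\int v|f|^2dy-10\int w|f|^2dy ,
\end{align*}
where we used \eqref{eq:S} and $(A+B)^2\le13(A^2/12+B^2)$. So $\gt_{q_1-q_2}[f]\ge0$.
\end{proof}

Let us specialize to $q=0$. Define
\be\label{eq:Lambda}
\Lambda_x=\sup_{p\ne0}\frac{|p|-\beta_x}{\|\varphi_{x,p}\|^2_{L^2}},\qquad x\in X .
\ee
This positive number depends only on $\beta_x$, the two intervals $J_x^\pm$, and $d\nu_+$ on them.

\begin{corollary}\label{cor:lsb}
The operator $\rH=\rH_{\nu,0}$ is lower semibounded if and only if $d\nu_-$ is discrete and $\sup_{x\in X}\Lambda_x<\infty$. If $d\nu_-\ne0$ is discrete, then
\begin{gather}
\tfrac12\#\{x:\Lambda_x>\lambda\}\le\kappa_-(\rH+\lambda)\le\#\{x:8\Lambda_x>\lambda\},\qquad\lambda\ge0,\label{eq:N}\\
\sup_x\Lambda_x\le-\inf\sigma(\rH)\le8\sup_x\Lambda_x.\label{eq:bottom}
\end{gather}
In this case the negative part $\rH_-=(|\rH|-\rH)/2$ is compact if and only if $X$ is finite or $\Lambda_x\to0$ as $|x|\to\infty$, and
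\[
\tfrac12\sum_x\Lambda_x^\gamma\le\operatorname{tr}\rH_-^\gamma\le8^\gamma\sum_x\Lambda_x^\gamma,\qquad\gamma>0 .
\]
\end{corollary}

\begin{proof}
A point $x$ is $\lambda$-binding precisely when $\Lambda_x>\lambda$. So \eqref{eq:N} follows from \eqref{eq:pos} and Corollary \ref{cor:kappa}. The other claims follow from \eqref{eq:N}, Lemma \ref{lem:atoms} and the identity $\operatorname{tr}\rH_-^\gamma=\gamma\int_0^\infty\lambda^{\gamma-1}\kappa_-(\rH+\lambda)\,d\lambda$.
\end{proof}

\begin{example}
The constants $8$ and $1$ in \eqref{eq:bottom}, and the factor $\frac12$ in \eqref{eq:N}, are optimal.

(i) Let $d\nu=-\beta\sum_{k\in\Z}\delta_k$ with $\beta>1$. The test functions $\sum_{k=1}^N(-1)^k\chi_{(k,k+1]}$ give $-\inf\sigma(\rH)\ge4/\beta$. By the Cauchy--Schwarz inequality, $\|\varphi_{k,p}\|^2\ge(|p|-1)^2/2$ for $|p|\ge1$. Hence $\Lambda_k\le1/(2\beta-2)$. Now let $\beta\to\infty$.

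(ii) Let $d\nu=\alpha\delta_{-d}-\beta\delta_0+\alpha\delta_d$, where $\alpha\to\infty$, $d=\alpha^{-3/2}$ and
\[
\beta=2\,\frac{1+\alpha+\tanh d}{1+(1+\alpha)\tanh d}=2\alpha-2\sqrt\alpha+O(1).
\]
For this $\beta$, the solution of $\tau u=-u$ which decays at $+\infty$ is odd. So $-1$ is an eigenvalue, and by \eqref{eq:N} it is the only negative one. Taking $p=(\alpha,\alpha)$ gives $\Lambda_0\ge(2\alpha-\beta)/(2\alpha^2d)\to1$.

(iii) Let $d\nu=-\delta_0-\delta_d$ with $0<d<1/16$. The choices $p=(0,2)$ and $p=(2,0)$ give $\Lambda_0,\Lambda_d\ge1/(4d)>4$. If $f(0+)=0$, then $|f(d-)|^2\le d\int_0^d|f'|^2$. Moreover, $2|f(d+)|^2\le\int_d^\infty(|f'|^2+4|f|^2)$, and similarly for $f(0-)$. Hence $\gt_0[f]\ge-4\|f\|^2$ for such $f$, and $\kappa_-(\rH+4)\le1$.
\end{example}

\begin{remark}
If $d\nu_+=0$, then $\Lambda_x$ is comparable to $1/(\beta_x\min\{\beta_x,|J_x^-|,|J_x^+|\})$, because $\int_0^d(s-t)_+^2dt$ is comparable to $s^2\min\{s,d\}$. For bounded gaps we recover the criterion of \cite{km14} for negative strengths. At $\lambda=0$ the upper bound in \eqref{eq:N} is an equality by \cite[Theorem 5.1]{ekmt}. For eigenvalue estimates with measure potentials, that is, for $\delta$-interactions, see \cite{fnr}.
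\end{remark}

\section{Hamiltonians with discrete spectrum}\label{sec:disc}

\begin{theorem}\label{th:disc}
Let $d\nu$ be a singular measure on $\R$ and let $q\in L^1_{\loc}(\R)$ be real. Assume that
\be\label{eq:sub}
\gt_{q-\varepsilon|q|}\ \text{is lower semibounded for some }\varepsilon>0 .
\ee
Then $d\nu_-$ is discrete, and $\rH_{\nu,q}$ is self-adjoint and lower semibounded. Its spectrum is discrete if and only if the following two conditions hold.
\begin{itemize}
\item[(i)] Uniformly in $y_0\le y_1<y_2\le y_3$, as $\operatorname{dist}(0,[y_0,y_3])\to\infty$,
\be\label{eq:D1}
\frac1{y_2-y_1}\bigg(\frac1{\mu([y_0,y_1])}+\int_{y_0}^{y_3}|q|\,dy+\frac1{\mu([y_2,y_3])}\bigg)\to\infty .
\ee
\item[(ii)] Either $X$ is finite or, as $|x|\to\infty$ in $X$,
\be\label{eq:D2}
\inf_{p\ne0}\frac{1}{\|\varphi_{x,p}\|_{L^2}^2}\Big(\beta_x-|p|+\int|q|\,\varphi_{x,p}^2\,dy\Big)\to+\infty .
\ee
\end{itemize}
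\end{theorem}

\begin{proof}
The first assertions follow from Lemma \ref{lem:atoms} and Corollary \ref{cor:kappa}. By the latter, the spectrum is discrete if and only if $\kappa(q-\lambda)<\infty$ for all $\lambda>0$.

Condition (ii) says that $n(|q|-\lambda)<\infty$ for all $\lambda>0$. We claim that (i) says that $m(|q|,\lambda)<\infty$ for all $\lambda>0$. If (i) fails, then for some $\lambda$ there are $(|q|,\lambda)$-binding intervals arbitrarily far from $0$, so $m(|q|,\lambda)=\infty$. If (i) holds, then all $(|q|,\lambda)$-binding intervals meet some compact interval $K$. In a disjoint family of them, at most two are not contained in $K$, and at most $\#(X\cap K)$ of the others meet $X$. By \eqref{eq:bind}, each remaining one has length greater than $1/(\lambda|dP|(K))$. This proves the claim.

Since $\kappa(|q|-\lambda)\le\kappa(q-\lambda)$, necessity now follows from \eqref{eq:low}. Conversely, (i), (ii) and \eqref{eq:up} show that $\kappa(10|q|-\lambda)<\infty$ for all $\lambda>0$. By \eqref{eq:sub} there is $C\ge0$ with $\varepsilon\int|q||f|^2\le\gt_q[f]+C\|f\|^2$ on $W$. With $M=1+11/\varepsilon$ we get
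\[
\gt_{10|q|}[f]\le\gt_q[f]+11\int|q||f|^2dy\le M\big(\gt_q[f]+C\|f\|^2\big).
\]
Therefore $\kappa(q-\lambda)\le\kappa\big(10|q|-M(\lambda+C)\big)<\infty$.
\end{proof}

\begin{corollary}
Let $q$ be bounded below. If $d\nu_-$ is discrete and $\sup_x\Lambda_x<\infty$, then $\rH_{\nu,q}$ has discrete spectrum if and only if conditions {\rm(i)} and {\rm(ii)} hold. In particular, for every singular measure $d\nu\ge0$, condition \eqref{eq:D1} alone, with $\mu=dP$, is necessary and sufficient.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:lsb}, \eqref{eq:sub} holds with $\varepsilon=1$.
\end{proof}

\begin{remark}
Operators on $\R_+$ with a regular endpoint are covered by extending $d\nu$ and $q$ evenly. The operator on $\R$ is then the orthogonal sum of the Dirichlet and Neumann realizations. Under the assumptions of \cite[Theorem 1.2]{km14} and of \cite[Section 8.4]{ekmt}, the negative parts of the potential and of the interaction are infinitesimally form bounded, so \eqref{eq:sub} holds. We impose no condition on the measure of the support of $d\nu$ or on its gaps.

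For $\nu=0$ and $q\ge0$, condition \eqref{eq:D1} is equivalent to Molchanov's condition. Discreteness criteria for Sturm--Liouville operators whose coefficients are nonnegative functions are due to Oinarov and Otelbaev \cite{oo} and to \'Curgus and Read \cite{cr}, and \eqref{eq:D1} should be viewed as their counterpart for measures. Condition \eqref{eq:D2} arises only when $dP$ changes sign.
\end{remark}

\begin{example}
Condition (ii) cannot be omitted. For $k\in\Z$ let $\alpha_k=|k|+4$, $d_k=\alpha_k^{-2}$ and $\beta_k=2\alpha_k+2d_k+1$. Put
\[
d\nu=\sum_k\big(\alpha_k\delta_{k-d_k}-\beta_k\delta_k+\alpha_k\delta_{k+d_k}\big).
\]
Let $q=0$ on $E=\bigcup_k[k-d_k,k+d_k]$, and $q(y)=y^2$ elsewhere.

If $|p|>\beta_k$, then $\eta=\max p_\pm-\alpha_k-d_k$ satisfies $2\eta\ge|p|-\beta_k+1$, and $\varphi_{k,p}\ge\eta/2$ on an interval of length $1/4$. Hence $\Lambda_k\le64$, and \eqref{eq:sub} holds.

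Suppose that a sequence of $(q,\lambda)$-binding intervals tends to infinity. Then $|[y_0,y_3]\setminus E|=o(y_2-y_1)$. So eventually $[y_0,y_3]$ has length less than $1$ and meets only one component of $E$, centred at $k$, say, and $y_2-y_1\le4d_k$. One of $[y_0,y_1]$ and $[y_2,y_3]$ misses $k$, so \eqref{eq:bind} gives $1/(2\alpha_k+1)<4\lambda\alpha_k^{-2}$. This is false for large $|k|$, and thus (i) holds.

However, for $p_\pm=\alpha_k+d_k$ the quotient in \eqref{eq:D2} is at most $1/2$. The spectrum is therefore not discrete.
\end{example}

\begin{example}
Assumption \eqref{eq:sub} cannot be replaced by semiboundedness of $\gt_q$, even for $q\ge0$. Let $d\nu=-\sum_{k\ne0}|k|^{-1}\delta_k$, and let $q=4k^2$ on $(k-\frac12,k+\frac12)$. For large $|k|$ the lowest eigenvalue on this interval is $4k^2-s^2$, where $s\tanh(s/2)=2|k|$ for Neumann conditions and $s\coth(s/2)=2|k|$ for Dirichlet conditions. Both eigenvalues tend to $0$. By bracketing, $\rH$ is lower semibounded and its spectrum is not discrete.

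On the other hand, (i) holds because $q\to\infty$. For $|k|\ge2$ we have $\|\varphi_{k,p}\|^2\ge|p|^3/12$ if $|p|\le2$, by convexity, and $\|\varphi_{k,p}\|^2\ge(|p|-1)^2/2$ if $|p|\ge2$. Hence $\Lambda_k\le16k^2/9$. The infimum in \eqref{eq:D2} is thus at least $4(|k|-1)^2-16k^2/9$, and (ii) holds as well.
\end{example}

\end{document}
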